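# Query-optimal quantum anomaly detection for every product density model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomaly detection based on density estimation (ADDE) scores a new point by its log-density under a model fitted to $M$ training points in $d$ dimensions. Guo et al. [arXiv:2109.13820] estimate the Gaussian score to error $\varepsilon$ in quantum time $O(d^3\log(Md)/\varepsilon^3)$. We determine the quantum query complexity of ADDE for every product model in which the features are fitted by a common rule. For all $M$, $d$ and query budgets, the optimal error is given by a convex program on a single feature, up to universal constant factors in the error and the budget. This is a tight composition theorem for sums of arbitrary real-valued functions. For the Gaussian model with standard deviations at least $1/\kappa$ and standardized distances at most $R$, the complexity is $\Theta(\min\{\kappa R^2d/\varepsilon,\ Rd\sqrt{M/\varepsilon},\ Md\})$. The theorem also shows that nested expectations with a Lipschitz outer function take $\Theta(\epsilon^{-1}\log\epsilon^{-1})$ queries, so one logarithmic factor in nonlinear quantum Monte Carlo is necessary and sufficient.

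## I. Introduction

Anomaly detection looks for observations that are implausible in the light of earlier data [1]. A standard method fits a density to each feature and flags a new point when the product of the fitted densities is small. Fitting the model exactly requires all $Md$ training entries. It is natural to ask how few entries a quantum computer needs to approximate the score.

Quantum algorithms for anomaly detection were proposed by Liu and Rebentrost [2] and by Liang et al. [3]. Guo et al. [4] identified errors in the latter and gave a Gaussian ADDE algorithm with $O(d^3/\varepsilon^3)$ queries on well-conditioned data. It nests three layers of amplitude estimation [5]. Correlated features were later treated by Yu et al. [6].

Stronger general tools have appeared since. Building on quantum multilevel Monte Carlo [7], Blanchet et al. [8] estimate nested expectations to error $\epsilon$ at cost $\widetilde O(1/\epsilon)$. Sun, Wang and Blanchet [9] extend this to repeated nesting. Their bound for one nesting, in root-mean-square error, is $O(\epsilon^{-1}\log^4\epsilon^{-1})$, while the known lower bound is $\Omega(1/\epsilon)$ [10]. For well-conditioned Gaussian ADDE the corresponding rate is $\widetilde O(d/\varepsilon)$, and we take this as the benchmark.

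These methods lose logarithmic factors and require the score to be a Lipschitz function of sample means. Adversary composition theorems [11–14] lose only constants, but their tight forms require a Boolean inner function. The general upper bound in [12] pays for evaluating the inner function exactly, which for ADDE means reading a whole column.

In this paper, we prove a tight composition theorem for the sum of $d$ copies of an arbitrary real-valued function, with no assumption of smoothness, symmetry or range. It covers Gaussian, kernel, histogram and median-based density estimates alike. Table I lists the theorem and two applications.

**TABLE I.** Query complexity.

| Problem | Earlier work | This paper |
|---|---|---|
| Arbitrary product model | no tight bound known to us | optimal up to constants (Theorem 1) |
| Gaussian, constant $\kappa,R$ | $O(d^3/\varepsilon^3)$ [4]; benchmark $\widetilde O(d/\varepsilon)$ | $\Theta(\min\{d/\varepsilon,Md\})$, with the dependence on $\kappa,R$ in Theorem 2 |
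| Lipschitz nested expectation | $\widetilde O(1/\epsilon)$ [8,9]; $\Omega(1/\epsilon)$ [10] | $\Theta(\epsilon^{-1}\log\epsilon^{-1})$ (Theorem 3) |

Section II reviews ADDE and the adversary method. Section III gives the general algorithm and proves it optimal. Sections IV and V contain the applications, and Sec. VI concludes. The hard instances for the applications are in Appendices A and B.

## II. Review of ADDE and the adversary method

### A. ADDE

Let $\boldsymbol x^1,\dots,\boldsymbol x^M\in\mathbb R^d$ be the training points and $\boldsymbol x^0$ the new point. Column $j$ is $x_j=(x_j^0,x_j^1,\dots,x_j^M)$. If each feature is fitted separately by the same rule, then

$$\ln P(\boldsymbol x^0)=S(X):=\sum_{j=1}^d h(x_j),\qquad X=(x_1,\dots,x_d),\tag{1}$$

for a known function $h:\mathcal D\to\mathbb R$. Here $\mathcal D$ is any finite set of admissible columns. For the Gaussian model, up to a sign and an additive constant,

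$$h(x)=\ln\sigma+\frac{(x^0-\mu)^2}{2\sigma^2},\qquad \mu=\frac1M\sum_{i=1}^Mx^i,\qquad\sigma^2=\frac1M\sum_{i=1}^M(x^i-\mu)^2.\tag{2}$$

Entries come from a finite set of real numbers encoded by bit strings. In the applications, upper bounds hold for every such set and lower bounds for a suitable one. As in [4], a query maps $|i,j,z\rangle$ to $|i,j,z\oplus x_j^i\rangle$.

Let $E(T)$ be the infimum of those $\varepsilon$ for which an algorithm with at most $T$ queries estimates $S$ within $\varepsilon$, with probability at least $2/3$, on every $X\in\mathcal D^d$. The median of a constant number of runs raises this probability to $0.99$. The letters $c,C$ denote universal positive constants.

### B. Adversary method

Matrices are indexed by inputs, and functions of the input are identified with diagonal matrices. We write $\circ$ for the entrywise product and $\|\cdot\|$ for the operator norm. Let $(\Delta_p)_{xy}$ be $1$ if $x,y$ differ at position $p$ and $0$ otherwise, and put

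$$\|A\|_\Delta=\max_p\|A\circ\Delta_p\|.$$

For a partial function $f$ with finite input and output alphabets, $\mathrm{Adv}^\pm(f)$ is the maximum of $\|\Gamma\|/\|\Gamma\|_\Delta$ over nonzero real symmetric $\Gamma$ that vanish wherever $f(x)=f(y)$. The bounded-error quantum query complexity of $f$ is $\Theta(\mathrm{Adv}^\pm(f))$ [12, Theorem 1.1]. We also use four standard facts.

**(a) Multipliers.** If $\beta_{xy}=\langle u_x,v_y\rangle$, then $A\mapsto\beta\circ A$ increases $\|A\|$, and hence $\|A\|_\Delta$, by a factor of at most $\max_{x,y}\|u_x\|\|v_y\|$. In particular, a *correlation matrix* (positive semidefinite with unit diagonal) acts as a contraction.

Point evaluation has norm at most $1$ on the Sobolev space $H^1(\mathbb R)$. So for real $f$ and $\beta_{xy}=\varphi(f(x),f(y))$, the factor is at most

$$\sup_u\Big(\int\big(|\varphi(u,v)|^2+|\partial_v\varphi(u,v)|^2\big)\,dv\Big)^{1/2}.\tag{3}$$

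**(b) Exponentials.** For Hermitian $H$, we have $\|[A,e^{\mathrm itH}]\|\le|t|\,\|[A,H]\|$.

**(c) Algorithms** [11]. Let a $T$-query algorithm have final states $|\phi_x\rangle$, and put $V|x\rangle=|x\rangle|\phi_x\rangle$. A query to position $p$ commutes with $A-A\circ\Delta_p$, and all non-query gates commute with $A$. Hence

$$\|(A\otimes I)V-VA\|\le2T\|A\|_\Delta.\tag{4}$$

Suppose the algorithm estimates $f$ within $\epsilon\ge0$ with probability $0.99$, and $A_{xy}=0$ whenever $|f(x)-f(y)|\le2\epsilon$. Then

$$\|A\|\le3T\|A\|_\Delta.\tag{5}$$

Indeed, projecting onto correct outputs changes $V$ by at most $0.1$ and makes $V^*(A\otimes I)V$ vanish. Thus $\|A\|\le2T\|A\|_\Delta+0.2\|A\|$.

**(d) Compression.** Let $A$ act on $\mathbb C^{\mathcal D}\otimes\mathcal H$, with entrywise products taken blockwise. For a unit vector $\Psi=\sum_x|x\rangle\psi_x$, define the isometry $W|x\rangle=|x\rangle\psi_x/\|\psi_x\|$, using any unit vector when $\psi_x=0$. Its range contains $\Psi$, and $W^*(\beta\circ A)W=\beta\circ(W^*AW)$. Replacing $(\Psi,A)$ by $(W^*\Psi,W^*AW)$ therefore preserves every $\langle\Psi|\beta\circ A|\Psi\rangle$ and increases neither norm of $A$.

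## III. An optimal quantum ADDE algorithm

Say that a correlation matrix $k$ on $\mathcal D$ has *cost at most $\tau$* if

$$\|A-k\circ A\|\le\tau\|A\|_\Delta\quad\text{for all Hermitian }A.$$

By (4), the Gram matrix of the final states of a $\tau$-query algorithm has cost at most $2\tau$. Let $\mathcal G_T$ be the set of Hermitian $\Gamma$ on $\mathcal D$ with $\|\Gamma\|\le1$ and $\|\Gamma\|_\Delta\le1/T$. Define

$$\Lambda(T)=\min_{k:\ \mathrm{cost}\le T/d}\ \ \max_{\Gamma\in\mathcal G_T}\ \big\|k\circ[h,\Gamma]\big\|.\tag{6}$$

This convex program involves only one column. The matrix $k$ represents what can be learned about each column with its share $T/d$ of the budget. The inner maximum measures the error that remains.

**Theorem 1.** *There is a universal constant $C$ such that, for every $\mathcal D$, every $h:\mathcal D\to\mathbb R$, every $d\ge1$ and every $T\ge1$,*

$$E(CT)\le30\,d\,\Lambda(T)\qquad\text{and}\qquad d\,\Lambda(CT)\le18\,E(T).$$

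For example, if a column is one bit and $h$ is its value, then $\Lambda(T)=\max\{0,1-T/d\}/T$. This recovers the complexity of approximate counting [5,10].

### A. Algorithm

Fix any $\delta>6d\Lambda(T)$.

***Step 1.** Choose a random grid.* Draw $a$ uniformly from $\{0,\dots,9\}$ and put $n(X)=\lfloor S(X)/\delta\rfloor+a$. On the inputs with $n(X)\not\equiv0\pmod{10}$, define $f_a(X)=\lfloor n(X)/10\rfloor$.

***Step 2.** Find the cell.* Evaluate $f_a$ with success probability $0.9$, using the algorithm of [12].

***Step 3.** Output the midpoint $\delta(10f_a+5-a)$.*

Each input lies in the domain of $f_a$ with probability $0.9$. So the error is at most $5\delta$ with probability at least $0.81$.

### B. Complexity analysis

**(i) The algorithm makes $O(T)$ queries.** It suffices to show that $\mathrm{Adv}^\pm(f_a)\le2T$. Inputs with different values of $f_a$ have $|S(X)-S(Y)|>\delta$. Suppose, for a contradiction, that a Hermitian $G$ supported on such pairs has $\|G\|=1$ and $\|G\|_\Delta\le1/(2T)$.

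Let $k$ attain (6), and write $k_j,h_j$ for $k,h$ applied to column $j$. Applying (d) to an extremal eigenvector, with the other columns as $\mathcal H$, gives

$$\|G-k_j\circ G\|\le\frac1{2d},\qquad\|k_j\circ[h_j,G]\|\le\Lambda(T).$$

Put $G'=k_1\circ\dots\circ k_d\circ G$. Each $k_j$ is a contraction, so telescoping gives $\|G'\|\ge1/2$. For the same reason $\|[S,G']\|\le d\Lambda(T)$.

Let $\varphi(t)=1/t$ for $|t|\ge1$ and $\varphi(t)=t$ otherwise. Its $H^1$ norm is less than $3$. The matrix $G'$ is the entrywise product of $\varphi((S(X)-S(Y))/\delta)$ with $[S,G']/\delta$. By (3),

$$\tfrac12\le\|G'\|\le3d\Lambda(T)/\delta<\tfrac12,$$

a contradiction. Letting $\delta$ decrease to $6d\Lambda(T)$ proves the first inequality.

**(ii) No algorithm does better.** Put $F=S/d$, and suppose that $T$ queries estimate $F$ within $\epsilon>0$. We show that $\Lambda(CT)\le18\epsilon$.

The estimator may be biased, and it may be arbitrarily wrong when it fails. The first lemma removes the failures.

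**Lemma 1.** *There is a function $\theta=F/(4\epsilon)+b$ on $\mathcal D^d$, with $|b|\le1/3$, such that for all Hermitian $A$ and $0\le s\le1$,*

$$A(s):=e^{\mathrm is\theta}Ae^{-\mathrm is\theta}\quad\text{satisfies}\quad\|A(s)-A\|\le C_1T\|A\|_\Delta.\tag{7}$$

*Here $C_1\ge1$ is universal.*

*Proof.* Raise the success probability to $0.99$ and call the output $\widehat F$. Let $z(X)=\mathbb E\,e^{\mathrm i\widehat F/(4\epsilon)}$. As a matrix, $z=V^*(I\otimes e^{\mathrm i\widehat F/(4\epsilon)})V$, so (4) gives $\|[A,z]\|\le CT\|A\|_\Delta$. Also

$$|ze^{-\mathrm iF/(4\epsilon)}-1|\le0.25+0.02.$$

Let $b$ be the principal argument of $ze^{-\mathrm iF/(4\epsilon)}$. Then $|b|\le1/3$ and $e^{\mathrm i\theta}=z(1-y)^{-1/2}$, where $y=1-z^*z$ has norm at most $1/2$. Since $\|[A,y^n]\|\le n2^{1-n}\|[A,y]\|$, the binomial series proves (7) for $s=1$.

For other $s$, take a smooth even $\chi$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. With $t=\theta(X)-\theta(Y)$, write

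$$e^{\mathrm ist}-1=\frac{(e^{\mathrm ist}-1)\chi(t)}{e^{\mathrm it}-1}\,(e^{\mathrm it}-1)+(e^{\mathrm ist}-1)(1-\chi(t)).$$

The fraction is bounded in $H^1$ uniformly in $s$. So the first term contributes $O(\|A(1)-A\|)$ to $\|A(s)-A\|$.

The second term contributes at most $2\|A'\|$, where $A'=(1-\chi(t))\circ A$. By (3), $\|A'\|_\Delta\le C\|A\|_\Delta$. If $|F(X)-F(Y)|\le2\epsilon$, then $|t|<2$ and $A'_{XY}=0$. Hence (5) gives $\|A'\|\le CT\|A\|_\Delta$. ∎

Put $T'=4C_1T$ and $\omega=\Lambda(T')$, and assume $\omega>0$. The next lemma gives a single witness that works against every $k$.

**Lemma 2.** *There are a unit vector $\psi$, a matrix $\Gamma\in\mathcal G_{T'}$, and a Hermitian $B$ with zero diagonal and $\|B\|_\Delta\le\omega d/T'$, such that every correlation matrix $k$ satisfies*

$$\langle\psi|\,k\circ\mathrm i[h,\Gamma]+B-k\circ B\,|\psi\rangle\ge\omega.\tag{8}$$

*Proof.* First fix $k$. If it has cost at most $T'/d$, then (6) supplies a triple $(\psi,\Gamma,0)$ satisfying (8). Otherwise, take a Hermitian matrix violating the cost inequality. Delete its diagonal, rescale it and choose its sign to obtain a triple $(\psi,0,B)$ satisfying (8).

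The left side of (8) is affine in $k$, and the correlation matrices form a compact convex set. The affine functions arising from admissible triples form a compact set, because $\|\cdot\|_\Delta$ is a norm on matrices with zero diagonal.

This set is also convex. To mix two triples with weights $p$ and $1-p$, take $\sqrt p\,\psi_1\oplus\sqrt{1-p}\,\psi_2$, $\Gamma_1\oplus\Gamma_2$ and $B_1\oplus B_2$, and compress by (d). The minimax theorem now gives one triple for all $k$. ∎

Let $\Gamma_j,B_j$ act on column $j$, and define

$$\boldsymbol\Gamma=\sum_j\Gamma_j,\qquad\mathbf B=\frac1d\sum_jB_j.$$

Each query position belongs to one column, so $\|\boldsymbol\Gamma\|_\Delta\le1/T'$ and $\|\mathbf B\|_\Delta\le\omega/T'$. By (7),

$$\|\boldsymbol\Gamma(s)-\boldsymbol\Gamma\|\le\tfrac14,\qquad\|\mathbf B(s)-\mathbf B\|\le\tfrac\omega4.\tag{9}$$

We now construct a state in which the expectation of $\boldsymbol\Gamma(s)$ grows too fast for (9), unless $\omega=O(\epsilon)$.

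*The bias.* We control $b$ by averaging along a path of priors, in the spirit of the van Trees inequality [15]. For real $f$ on $\mathcal D$,

$$\langle\psi|\mathrm i[f,\Gamma]|\psi\rangle=\sum_xf(x)\xi(x),\qquad\xi(x)=-2\,\mathrm{Im}\big(\overline{\psi_x}(\Gamma\psi)_x\big).$$

Here $\sum_x\xi(x)=0$ and $\sum_x|\xi(x)|\le2$. Hence $\xi=\pi_1-\pi_0$ for two probability vectors. For $0\le t\le1$, define the density matrix

$$\rho_t=\tfrac12|\psi\rangle\langle\psi|+\tfrac12\,\mathrm{diag}(\pi_0+t\xi),$$

and write $\langle\cdot\rangle_t$ for expectation in $\rho_t^{\otimes d}$.

Let $b_{j,t}(x)$ be the average of $b$ when column $j$ equals $x$ and the others are drawn independently from the diagonal of $\rho_t$. A commutator with a diagonal matrix has zero diagonal, so

$$\langle\mathrm i[b,\boldsymbol\Gamma]\rangle_t=\frac12\sum_j\sum_xb_{j,t}(x)\xi(x)=\frac{d}{dt}\langle b\rangle_t.$$

Since $|b|\le1/3$, the mean value theorem gives a $t$ at which this has modulus at most $2/3$. Fix that $t$ and drop the subscript. By (9),

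$$\langle\mathrm i[b,\boldsymbol\Gamma(s)]\rangle\ge-\tfrac23-2\cdot\tfrac13\cdot\tfrac14=-\tfrac56.\tag{10}$$

*The signal.* For fixed $j$ and $s$, let

$$k_{xy}=\mathbb E_Z\,e^{\mathrm is(\theta(x,Z)-\theta(y,Z))},$$

where $x,y$ occupy column $j$ and $Z$ consists of the other columns, drawn as above. This is a correlation matrix. Every one-column matrix $D$ with zero diagonal satisfies $\langle D_j(s)\rangle=\frac12\langle\psi|k\circ D|\psi\rangle$ and $\langle D_j\rangle=\frac12\langle\psi|D|\psi\rangle$. Thus (8) gives

$$\big\langle\mathrm i[h_j,\Gamma_j(s)]+B_j-B_j(s)\big\rangle\ge\omega/2.$$

Averaging over $j$ and using (9),

$$\langle\mathrm i[F,\boldsymbol\Gamma(s)]\rangle\ge\omega/4.\tag{11}$$

Finally, $\frac d{ds}\boldsymbol\Gamma(s)=\mathrm i[\theta,\boldsymbol\Gamma(s)]$. Integrating (10) and (11) over $0\le s\le1$ yields

$$\frac14\ge\langle\boldsymbol\Gamma(1)-\boldsymbol\Gamma\rangle\ge\frac{\omega}{16\epsilon}-\frac56.$$

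Hence $\omega\le18\epsilon$, which completes the proof of Theorem 1. ∎

## IV. Application to the Gaussian model

Scale the entries to lie in $[-1,1]$, and assume that every column satisfies

$$\sigma\ge1/\kappa,\qquad|x^0-\mu|\le R\sigma.$$

The second condition is automatic for $R=2\kappa$. The bound of Guo et al. concerns constant $\kappa$ and $R$.

**Theorem 2.** *Let $8\le\kappa\le\sqrt M$, $1\le R\le2\kappa$ and $0<\varepsilon\le R^2d/1200$. The quantum query complexity of estimating $\ln P(\boldsymbol x^0)$ within $\varepsilon$ is*

$$\Theta\Big(\min\Big\{\frac{\kappa R^2d}{\varepsilon},\ Rd\sqrt{\frac M\varepsilon},\ Md\Big\}\Big).\tag{12}$$

*For all $\kappa,R\ge1$, an explicit circuit makes $O(\kappa R^2d/\varepsilon)$ queries and uses $\widetilde O(\kappa^2R^2d/\varepsilon)$ other gates.*

For constant $\kappa,R$, the running time is therefore $\widetilde O(d/\varepsilon)$ in the cost model of [4].

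### A. Algorithm

The circuit combines a multilevel decomposition, as in [7,16], with linear combinations of Chebyshev polynomials, as in [17].

***Step 1.** Split the score by scale.* Write $a=x^0-\mu$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define

$$\lambda(v)=(1-\chi(v))\ln|v|,\qquad q(u,v)=(1-\chi(v))\,\chi(u/v)\,\frac{u^2}{2v^2},$$

$$H_l=\lambda(2^l\sigma)-l\ln2+R^2q(2^la/R,2^l\sigma).$$

Then $H_0=0$ because $\sigma\le1$, and $H_l=h$ when $2^l\sigma\ge2$. If $\sigma\ge\sigma_0$, telescoping up to $L=\lceil\log_2(2/\sigma_0)\rceil$ gives

$$h=\sum_{l=1}^L\Big[\eta(2^l\sigma)+R^2\zeta(2^la/R,2^l\sigma)\Big].\tag{13}$$

Here $\eta(v)=\lambda(v)-\lambda(v/2)-\ln2$ and $\zeta(u,v)=q(u,v)-q(u/2,v/2)$. Both are fixed smooth functions, compactly supported and even in each variable. For the circuit, take $\sigma_0=1/\kappa$.

***Step 2.** Expand in Grover iterates.* Define angles by $\sin\alpha=|a|/2$ and $\sin\vartheta=\sigma/\sqrt2$. Each sine is the norm of a projection of a state prepared with $O(1)$ queries:

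- Rotate a flag to amplitude $(x^0-x^i)/2$ in a uniform superposition over $i$. Projecting onto the flag and the uniform state gives norm $|a|/2$.
- Rotate a flag to amplitude $(x^i-x^{i'})/2$ in a uniform superposition over $(i,i')$. Projecting onto the flag gives norm $\sigma/\sqrt2$.

A Hadamard test on powers of the two Grover iterates [5] therefore outputs a sign with mean $\cos2m\alpha\,\cos2n\vartheta$, using $O(1+m+n)$ queries.

Expand term $l$ of (13) as $\sum_{m,n\ge0}c^{(l)}_{mn}\cos2m\alpha\,\cos2n\vartheta$. The coefficients do not depend on the data. For $r\ge0$, let group $(l,r)$ consist of the pairs with

$$2^l(2^r-1)\le m+n<2^l(2^{r+1}-1),$$

and let $w_{lr}$ be the sum of $|c^{(l)}_{mn}|$ over the group.

***Step 3.** Estimate the groups and add.* Put $\varepsilon_{lr}=\frac\varepsilon82^{-(L-l)/2-r}$, and discard the groups with $dw_{lr}\le\varepsilon_{lr}$.

For each remaining group, choose $j$ uniformly and $(m,n)$ with probability $|c^{(l)}_{mn}|/w_{lr}$. Run the Hadamard test and multiply by the sign of the coefficient. The mean of this sign, times $dw_{lr}$, is the group's contribution to $S$. Use amplitude estimation to obtain that contribution within $\varepsilon_{lr}$, with failure probability $\frac1{12}2^{-(L-l)-r}$.

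The errors sum to less than $\varepsilon$, and the failure probabilities to at most $1/3$.

### B. Complexity analysis

**(i) The circuit makes $O(\kappa R^2d/\varepsilon)$ queries.** Put $N_2=2^l$. Put $N_1=\max\{1,2^l/R\}$ for the $\zeta$ term and $N_1=1$ for the $\eta$ term. Within a period cell, each term is supported on a set of angles of area $O(1/(N_1N_2))$. Its derivatives of order $(p,p')$ are $O(R^2N_1^pN_2^{p'})$ for $p,p'\le4$. Integration by parts bounds its Fourier coefficients by

$$\frac{CR^2}{N_1N_2}\,(1+m/N_1)^{-4}(1+n/N_2)^{-4}.$$

Summing gives $w_{lr}\le CR^28^{-r}$.

Amplitude estimation finds the mean of a sign within $\delta<1$, with failure probability $p$, in $O(\delta^{-1}\log p^{-1})$ runs [5]. The total number of queries is thus at most

$$C\sum_{l,r}2^{l+r}\frac{dw_{lr}}{\varepsilon_{lr}}(1+L-l+r)\le\frac{C'2^LR^2d}{\varepsilon}\sum_{l,r}\frac{1+L-l+r}{2^{(L-l)/2+r}}=O\Big(\frac{\kappa R^2d}\varepsilon\Big).$$

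Preparing the weights of a group takes $\widetilde O(4^{l+r})$ gates, and only logarithmically many $r$ are kept. Replacing $2^{l+r}$ by $4^{l+r}$ in the sum gives the stated gate count.

**(ii) The second term of (12) is achievable.** If $R^2/\varepsilon<1$, the first term is no larger, since $\kappa\le\sqrt M$. If $R^2/\varepsilon>M/4$, reading all the data suffices. Otherwise put $n=\lceil R^2/\varepsilon\rceil\le M/2$.

Let $\phi(x)$ list $x^0$ together with the positions and values of the $n$ smallest and $n$ largest training entries, with ties broken by position. It can be computed with $O(\sqrt{nM})$ queries [18]. Let $k_{xy}$ indicate that $\phi(x)=\phi(y)$. Labelling the values of $\phi$ by integers and applying (5) to $A-k\circ A$ shows that $k$ has cost $O(\sqrt{nM})$. So $k$ is admissible in (6) for $T=C_2d\sqrt{nM}$, with $C_2$ large.

The matrix $k\circ[h,\Gamma]$ is block diagonal, so restrict $\Gamma\in\mathcal G_T$ to one value of $\phi$. Let $W$ be the distance between the $n$th smallest and $n$th largest entries. If $W=0$, the block is a single point and contributes nothing. Otherwise, pairing small with large entries gives $\sigma\ge\sigma_0:=W\sqrt{n/(2M)}$.

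Within the block, each entry varies in an interval of length at most $W$. Hence $\|[x^i,\Gamma]\|\le W/T$ and $\|[x^i-\mu,\Gamma]\|\le2W/T$ for $0\le i\le M$.

The operator $\Xi=M^{-1/2}\sum_{i\ge1}(x^i-\mu)\otimes|i\rangle$ satisfies $\Xi^*\Xi=\sigma^2$ and $\|(\Gamma\otimes I)\Xi-\Xi\Gamma\|\le2W/T$. Also $\cos t\sigma$ is the upper left block of $e^{\mathrm itH}$ for $H=\left(\begin{smallmatrix}0&\Xi^*\\\Xi&0\end{smallmatrix}\right)$. By (b),

$$\|[\cos t\sigma,\Gamma]\|\le2|t|W/T,\qquad\|[\cos ta,\Gamma]\|\le2|t|W/T.$$

Insert the Fourier cosine integrals of $\eta$ and $\zeta$ into (13), with the present $\sigma_0$. This gives

$$\|[h,\Gamma]\|\le\sum_{l\le L}\frac{CR^22^lW}T\le\frac{C'R^2}T\sqrt{\frac Mn}.$$

Thus $d\Lambda(T)\le C'R^2/(C_2n)<\varepsilon/30$ for large $C_2$. Theorem 1 now gives an algorithm with $O(Rd\sqrt{M/\varepsilon})$ queries.

**(iii) The bound (12) is optimal.** This is proved in Appendix A. ∎

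## V. Application to nested expectations

Suppose that $\frac1M\sum_{i\ge1}(x^i)^2\le1$ and $h(x)=g(x^0,\mu)$, where $|g|\le1$ and $g$ is $1$-Lipschitz in $\mu\in[-1,1]$. This includes location models with a Lipschitz log-density on bounded data.

**Theorem 3.** *Let $1\le T\le cMd$ and $m_*=\min\{M,d,T,Md/T\}$. The worst case of $E(T)$ over such $g$ is*

$$\Theta\Big(\frac dT\log(2+m_*)\Big).$$

*The lower bound holds with entries in $\{-1,0,1\}$ and with $g$ independent of $x^0$.*

Read $j$ and $i$ as the uniform random seeds of an outer and an inner black-box sampler. Then $S/d$ is a nested expectation $\mathbb E\,g(U,\mathbb E[V\mid U])$, as studied in [8,9]. Taking the worst case over $M$ and $d$, its query complexity at error $\epsilon$ is $\Theta(\epsilon^{-1}\log\epsilon^{-1})$. In particular, the $O(1/\epsilon)$ rate of amplitude estimation is unattainable in general.

**(i) Upper bound.** We localize the logarithmic commutator estimate for Lipschitz functions known from operator theory [19]. Since $[\mu,A]=\frac1M\sum_i[x^i,A\circ\Delta_i]$, the operator Cauchy–Schwarz inequality gives

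$$\|[\mu,A]\|\le2\|A\|_\Delta.\tag{14}$$

Take a compactly supported characteristic function $\varphi(t)=\mathbb Ee^{\mathrm ist}$ with $\mathbb E|s|\le1/2$. The normalized autocorrelation of a sufficiently wide smooth bump is one. By (b) and (14), the matrix $k_{xy}=\varphi\big(\frac Td(\mu(x)-\mu(y))\big)$ has cost at most $T/d$.

Let $\Gamma\in\mathcal G_T$. The part $\Gamma\circ\Delta_0$ contributes at most $2/T$ to (6). The rest is block diagonal in $x^0$. So we may fix $x^0$ and regard $g$ as a $1$-Lipschitz function on $\mathbb R$.

Put $r=1/\min\{M,T\}$, and let $\tilde g(u)$ be the average of $g$ over $[u-r,u+r]$. Deleting, for one position at a time, the entries $\Gamma_{xy}$ with $x^i\ne y^i$ shows that the off-diagonal part of $\Gamma$ has norm at most $M/T$. Its norm is also at most $2$. Since $|g-\tilde g|\le r$, we obtain $\|[(g-\tilde g)(\mu),\Gamma]\|\le4/T$.

Next, $[\tilde g(\mu),\Gamma]=D\circ[\mu,\Gamma]$, where the divided difference $D(u,v)=\frac{\tilde g(u)-\tilde g(v)}{u-v}$ satisfies

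$$|D|\le1,\qquad|\partial_vD|\le2/\max\{r,|u-v|\}.$$

On the support of $k$ we have $|u-v|\le C\min\{1,d/T\}=Cm_*r$. Use a smooth dyadic partition in $|u-v|$ to split $D$ there into $O(\log(2+m_*))$ pieces, the first covering $|u-v|\le r$. After rescaling by its width, each piece has multiplier norm $O(1)$ by (3). With (14), this gives $\Lambda(T)=O(T^{-1}\log(2+m_*))$, and Theorem 1 applies. For bounded $T$, the trivial bound $E(T)\le d$ suffices.

**(ii) Lower bound.** This is proved in Appendix B. ∎

## VI. Conclusion

We have characterized the quantum query complexity of approximating the sum of $d$ copies of any real-valued function. This gives a query-optimal ADDE algorithm for every model of the form (1). It also gives the exact order of the complexity for the Gaussian model and for Lipschitz nested expectations.

The general algorithm is optimal in queries, and we make no claim about its gate count. The circuit of Sec. IV A is gate-efficient. Scores that couple different features, such as the kernel principal component score in [2,4], fall outside Theorem 1.

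## Appendix A: Lower bound for the Gaussian model

Choose an integer $w\in[4M/\kappa^2,M/8]$. Put $p_0=w/M$ and $v=2/(\kappa\sqrt{p_0})\le1$. Consider columns whose training entries lie in $\{0,v\}$, with a fraction $p\in[p_0,2p_0]$ equal to $v$. Set $x^0=yv$, where $y=0$ if $R<12$ and $y=R\sqrt{p_0}/4$ otherwise.

These columns are admissible. Since $p\le1/4$, we have $\sigma=v\sqrt{p(1-p)}\ge1/\kappa$. Also $|x^0|\le R/(2\kappa)\le1$ and $|x^0-\mu|/\sigma\le(R/2+1)/\sqrt3\le R$.

Differentiating (2) gives

$$2\frac{dh}{dp}=\frac1p-\frac1{1-p}-\frac{y^2}{p^2}+\frac{(1-y)^2}{(1-p)^2}.$$

For $y=0$ this is at least $1/p$. For $R\ge12$ it is at most $2/p-8y^2/(9p^2)\le-R^2/(72p)$. In either case, each additional nonzero entry moves $h$ by at least $R^2/(576w)$, always in the same direction.

Put $s=\lceil1200\,w\varepsilon/R^2\rceil\le wd$. Call the number of nonzero training entries in a column its weight. Define two families of inputs as follows.

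- If $s\le d/2$, all weights are $w$ or $w+1$. The first family has $\lfloor d/2\rfloor$ columns of weight $w+1$, and the second has $\lfloor d/2\rfloor+s$.
- If $s>d/2$, all weights are $w$ in the first family and $w+\lceil s/d\rceil$ in the second.

The scores of the two families differ by more than $2\varepsilon$. Relate $X$ in the first family to $Y$ in the second when $X\le Y$ entrywise. This relation is regular on each side.

At any position, a fraction $q_1=O(s/(dM))$ of the partners of $X$ differ from $X$. Likewise, a fraction $q_2=O(s/(dw))$ of the partners of $Y$ differ from $Y$. For such a relation, Ambainis's theorem [20] gives the lower bound

$$\Omega\big(1/\sqrt{q_1q_2}\big)=\Omega\big(d\sqrt{Mw}/s\big).$$

Take the allowed $w$ nearest to $R^2/\varepsilon$. According as $R^2/\varepsilon$ lies below, within or above the allowed range, this bound is the first, second or third term of (12). ∎

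## Appendix B: A hard Lipschitz function

If $m_*$ is bounded by a constant, take $g(\mu)=\mu$. Estimating the mean of $Md$ signs within $\epsilon$ takes $\Omega(\min\{Md,1/\epsilon\})$ queries [10], which gives the claim. For large $m_*$, Theorem 1 reduces the claim to $\Lambda(T)=\Omega(T^{-1}\log m_*)$, since multiplying $T$ by a constant changes $m_*$ by at most a constant factor.

**1. A large commutator on a Cantor set.** For $u\in\{0,1\}^N$, define

$$m(u)=\sum_{r=0}^{N-1}u_r4^r,\qquad f(m(u))=\sum_{r=0}^{N-1}(-1)^ru_r4^r.$$

Suppose $r$ is the highest digit at which $u,u'$ differ. Then $|m-m'|$ and $|f(m)-f(m')|$ both lie in $[\frac234^r,\frac434^r]$. The quotient $(f(m)-f(m'))/(m-m')$ has sign $(-1)^r$ and modulus in $[1/2,2]$. Extend $f$ to a $2$-Lipschitz function on $\mathbb R$.

Let $B$ have zero diagonal and entry $(-1)^r2^{-r}$ on such pairs. If $P_r$ is the projection that averages over the $r$ lowest digits, then

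$$B=\sum_{r=0}^{N-1}(-1)^r(2P_{r+1}-P_r).$$

An alternating sum of nested projections has norm at most $1$, so $\|B\|\le3$.

Define the Hermitian matrix $K_{mm'}=\mathrm iB_{mm'}/(m-m')$, with zero diagonal, and put $Q=\mathrm i[K,f]$. Each row contains $2^r$ entries of level $r$. At that level, the entries of $K$ have modulus at most $\frac328^{-r}$, and the entries of $Q$ are at least $2^{-r-1}$. Taking row sums gives

$$\|K\|\le2,\qquad\|[m,K]\|=\|B\|\le3,\qquad\|Q\|\ge N/2.\tag{B1}$$

**2. Lifting to columns.** Let $n\ge8$ be even. Regard $\{\pm1\}^n$ as the basis of $n$ spins, with $J_z=\frac12\sum_ix^i$. We use the decomposition by total spin, a device familiar from lower bounds for symmetric functions [21].

Let $A$ be a matrix indexed by integers $|m|\le n/8$. Let $\widehat A$ act on each spin-$J$ representation as $\gamma(J)A$ in the standard basis $|J,m\rangle$, and as zero for other $m$. Here $\gamma(J)=\max\{0,4J/n-1\}$. Then $\|\widehat A\|=\|A\|$ and $[f(J_z),\widehat A]=\widehat{[f,A]}$. We claim that

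$$\|\widehat A\|_\Delta\le\frac4n\big(\|[m,A]\|+\|A\|\big).\tag{B2}$$

Fix $i$, and couple spin $i$ to a spin-$\ell$ representation of the others. On the resulting representations $J=\ell\pm\frac12$, the Clebsch–Gordan formulas give

$$x^i=\begin{pmatrix}z&-\sqrt{1-z^2}\\-\sqrt{1-z^2}&-z\end{pmatrix},\qquad z=\frac m{\ell+1/2}.$$

Only $\ell+\frac12>n/4$ and $|m|\le n/8$ matter. There both representations contain all these $m$, and $|z|\le1/2$. The binomial series gives

$$\|[\sqrt{1-z^2},A]\|\le\|[z,A]\|\le\tfrac4n\|[m,A]\|.$$

Also $\widehat A$ differs from $\gamma(\ell-\frac12)(A\oplus A)$ by at most $\frac4n\|A\|$ in norm. Hence $\|[x^i,\widehat A]\|\le\frac8n(\|[m,A]\|+\|A\|)$. Since $\widehat A\circ\Delta_i=\frac12(\widehat A-x^i\widehat Ax^i)$, this proves (B2).

**3. The instance.** Let $n$ be the largest even integer at most $\min\{M,T\}$. Let $N$ be the largest integer with $4^N\le\frac n8\min\{1,d/T\}$. For large $m_*$, we have $N\ge1$ and $N=\Theta(\log m_*)$.

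Form a column by repeating each of $n$ signs $\lfloor M/n\rfloor$ times and padding with zeros. This does not change $\|\cdot\|_\Delta$. The mean is $\mu=\beta J_z/n$ for a fixed $\beta\in[1,2]$. So $h=f(J_z)/(2n)$ is a $1$-Lipschitz function of $\mu$ that vanishes at $0$.

By (B1) and (B2), the matrix $\Gamma=\frac n{20T}\widehat K$ belongs to $\mathcal G_T$. The Cantor set has diameter less than $4^N/3$, so (B2) also gives

$$\|\widehat Q\|_\Delta\le\frac4n\Big(\frac{4^N}3+1\Big)\|Q\|\le\frac d{2T}\|Q\|.$$

Every $k$ of cost at most $T/d$ therefore satisfies $\|k\circ\widehat Q\|\ge\|Q\|/2\ge N/4$. It follows that

$$\|k\circ[h,\Gamma]\|=\frac{\|k\circ\widehat Q\|}{40T}\ge\frac N{160T}.$$

Thus $\Lambda(T)=\Omega(T^{-1}\log m_*)$, as required. ∎
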